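\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathcal R}
\newcommand{\h}{\mathfrak H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Cup products, arrangements, and Serre's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite incidence structure determines a quadratic Lie algebra. Examples
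are the holonomy Lie algebras of right-angled Artin groups and of
matroids. We prove that its completion is the Malcev Lie algebra of a
quasi-projective group exactly when the incidence structure comes from an
arrangement of lines in $\C^2$. We then extend the isotropic subspace
theorem from curves to complements of rigid arrangements: a copy of the cup
product of such an arrangement in the cohomology of a smooth variety is
always induced by a regular map. Finally, we construct $1$-formal groups
which pass the position and resonance tests, look like products of free
groups on all subspaces of $H^1$ of bounded dimension, and are not
quasi-projective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Linear algebra in the cohomology ring of an algebraic variety can force the
existence of geometric objects. The classical instance is the theorem of
Castelnuovo and de Franchis, which produces a map to a curve from a
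vanishing product. In this paper we study what happens when many vanishing
products overlap. The pattern they form is drawn by points and lines in a
general cotangent space of the variety. This gives an obstruction to
realizing groups by varieties, and a construction of regular maps to
targets of higher dimension.

\subsection{Serre's question}

A group is \emph{quasi-projective} if it is the fundamental group of a
smooth, connected, complex quasi-projective variety. Serre asked which
finitely presented groups have this property. Necessary conditions were
found by Morgan \cite{M}, in terms of the Malcev Lie algebra, by Arapura
\cite{A}, in terms of the characteristic variety $\V_1(G)$, and by Kapovich
and Millson \cite{KM}, in terms of representation varieties.

For $1$-formal groups, Dimca, Papadima and Suciu \cite[Theorem B]{DPS}
obtained conditions on the cup-product map
$\cup_G\colon\bigwedge^2H^1(G)\to H^2(G)$. In particular, the components of
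the resonance variety $\R_1(G)$ must be linear subspaces which meet
pairwise in $0$, each carrying the cup product of a curve. They proved that
these conditions are sufficient for right-angled Artin groups. They also
considered the Malcev Lie algebra version of Serre's question, and answered
it for all Artin groups.

We take Malcev Lie algebras and cup products over $\Q$. Two linear maps
defined on $\bigwedge^2V$ and $\bigwedge^2V'$ are \emph{equivalent} if some
isomorphism $V\cong V'$ matches their kernels.

\subsection{The realizability obstruction}

A \emph{partial linear space} $L$ is a non-empty finite set $E$, together
with a family of subsets of size at least $2$, called \emph{blocks}, such
that two distinct elements lie in at most one block. Its holonomy Lie
algebra is
\[
\h(L)=\bL(x_e : e\in E)\Big/
\Big\langle\, \big[x_e,\textstyle\sum_{f\in B}x_f\big] :
B \text{ a block},\ e\in B \Big\rangle ,
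\]
where $\bL$ denotes the free Lie algebra. We write $\mu_L$ for the dual
cup-product map.

A graph is a partial linear space, and then $\h(L)$ is the holonomy Lie
algebra of its right-angled Artin group. A simple matroid gives a partial
linear space whose blocks are the flats of rank $2$, and then $\mu_L$ is
the product of the Orlik--Solomon algebra; see \cite{Su}. An arrangement
$\A$ of lines in $\C^2$ gives a partial linear space $L(\A)$, with one
element for each line and one block for each intersection point.

\begin{thm}\label{thmA}
For a partial linear space $L$, the following are equivalent.
\begin{enumerate}
\item\label{a1} The degree completion of $\h(L)$ is filtered isomorphic to
the Malcev Lie algebra of a quasi-projective group.
\item\label{a2} The map $\mu_L$ is equivalent to $\cup_G$, for some
quasi-projective group $G$.
\item\label{a3} There is an arrangement $\A$ of lines in $\C^2$ with
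$L\cong L(\A)$.
\end{enumerate}
\end{thm}

Condition \eqref{a2} assumes nothing about formality, or about the
dimension or the Hodge numbers of the variety. For graphs, we recover the
criterion of \cite{DPS}. For matroids, the theorem identifies the Malcev
version of Serre's question with complex realizability of the truncation
to rank~$3$.

\subsection{Maps to arrangement complements}

By work of Catanese \cite{Cat}, Bauer \cite{B} and Arapura \cite{A}, an
isotropic subspace of $H^1(M)$ of dimension at least $2$ is pulled back
from a curve. Our second result has the same form, with an arrangement
complement as target. Rigidity is defined in \ref{def:rigid}. Roughly, it
says that the multiple flats of codimension $2$ are linked by triangles,
and determine the arrangement up to finitely many choices.

\begin{thm}\label{thmB}
Let $\A$ be a rigid arrangement of hyperplanes in a complex projective
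space, with complement $U$. Let $M$ be a smooth, connected quasi-projective
variety, and let $V\subset H^1(M,\Q)$ be a subspace on which the cup
product is equivalent to $\cup_U$.

Then there is an arrangement $\A'$, with the same intersection lattice as
$\A$ in codimension at most $2$, and a regular map $p\colon M\to U'$ to its
complement, such that
\[
V=p^*H^1(U',\Q) \qquad\text{and}\qquad \dim p(M)\ge 2 .
\]
\end{thm}

For instance, if $n\ge5$, each copy of the cup product of the moduli space
$\mathcal M_{0,n}$ in $H^1(M,\Q)$ comes from a family of $n$-pointed smooth
rational curves over $M$. For a line arrangement which is rigid in the
plane, $p$ is dominant. The cup product alone then forces $\pi_1(M)$ to map
onto a subgroup of finite index in an arrangement group; see
Corollary~\ref{cor:plane}. This is a two-dimensional counterpart of the
criterion for free quotients in \cite[Theorem B(5)]{DPS}.

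\subsection{Comparison with the resonance obstructions}

The obstruction in Theorem~\ref{thmA} does not follow from the position and
resonance obstructions. Nor can it be detected by restricting the cup
product to a bounded number of classes.

\begin{thm}\label{thmC}
For each $k\ge1$, there is a finitely presented, $1$-formal subgroup $G$ of
a finite product of free groups with the following properties.
\begin{enumerate}
\item\label{c1} The variety $\V_1(G)$ is a finite union of subtori through
$1$, and $G$ satisfies all the conclusions of \cite[Theorem B]{DPS}.
\item\label{c2} On each subspace of $H^1(G,\Q)$ of dimension at most $k$,
the cup product is equivalent to that of a product of free groups.
\item\label{c3} No quasi-projective group has cup product equivalent to
$\cup_G$.
\end{enumerate}
\end{thm}

\subsection{Scope and earlier work}

These results fall short of a solution to Serre's problem, even at the
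level of cup products. Theorem~\ref{thmA} gives a complete answer only for
the Lie algebras $\h(L)$.

Passing to differentials in order to linearize a dependence relation is
the idea behind Ingleton's theorem on algebraic matroids in characteristic
$0$ \cite{I}. Here we start from cohomology classes, and the main
difficulty comes from those of weight $1$, whose differentials may satisfy
extra relations. The web formed by the pencils of an arrangement was
studied by Pereira \cite{P}; for $\mathcal M_{0,5}$ it is the web of Bol
\cite{Bol}. Theorem~\ref{thmB} is also close in spirit to the
reconstruction of function fields from Milnor $K$-theory \cite{BT}.

Delucchi and Falk \cite{DF} found an oriented matroid whose Salvetti group
is not an arrangement group; compare Corollary~\ref{cor:matroid}. The
groups in Theorem~\ref{thmC} are modeled on the subdirect products studied
by Cohen, Falk and Randell \cite{CFR}, and their Lie algebras are
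decomposable in the sense of Papadima and Suciu \cite{PS}.

\section{Incidence structures and cup products}\label{sec:inc}

In this section we collect the linear algebra that we need.

\subsection{Partial linear spaces}

Let $L$ be a partial linear space on $E$. Two distinct elements are
\emph{parallel} if no block contains both. We regard $E$ as a basis of
$\Q^E$, with dual basis $\{x_e\}$. Let $K_L\subset\bigwedge^2\Q^E$ be
spanned by the elements $e\wedge f$, for $e,f$ parallel, and
$(e-g)\wedge(f-g)$, for $e,f,g$ in a common block. Then $\mu_L$ is the
projection to $\bigwedge^2\Q^E/K_L$.

\begin{lemma}\label{lem:rank2}
Let $P\subset\Q^E$ be a subspace on which $\mu_L$ has one-dimensional image
and is a non-degenerate form. Then $\dim P=2$.
\end{lemma}

\begin{proof}
The space $\bigwedge^2\Q^E$ is the direct sum of the spaces
$\bigwedge^2\Q^B$, one for each block, and of the lines spanned by parallel
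pairs. Inspecting each summand shows that the annihilator of $K_L$ is
spanned by the forms $x_e\wedge\sum_{f\in B}x_f$, with $e\in B$. One of
these is non-zero on $P$, hence non-degenerate on $P$. But it has rank $2$.
\end{proof}

\subsection{Linear spaces}\label{ss:lin}

A \emph{linear space} $S$ is a partial linear space without parallel pairs.
We call its elements points, and its blocks lines. A line is \emph{long} if
it has at least three points. If $E$ is the set of points, put
\[
V_S=\Big\{a\in\Q^E : \sum_e a_e=0\Big\},\qquad
T_\ell=V_S\cap\Q^\ell,\qquad
K_S=\bigoplus_\ell \bigwedge\nolimits^2T_\ell .
\]

An arrangement of hyperplanes $\{l_e=0\}$ in projective space defines a
linear space $S$, whose lines are the flats of codimension $2$. If $U$ is
the complement, then $H^1(U,\Q)=V_S$, with $e-f$ the class of
$\frac1{2\pi i}\,d\log(l_e/l_f)$, and the kernel of $\cup_U$ is $K_S$; see
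\cite{OT}. The following facts are familiar in that setting.

\begin{lemma}\label{lem:local}
Let $S$ be a linear space.
\begin{enumerate}
\item\label{l1} Three distinct points $e,f,g$ are collinear if and only if
$(e-g)\wedge(f-g)\in K_S$.
\item\label{l2} If $0\ne t\in T_\ell$ and $a\in V_S\setminus T_\ell$, then
$a\wedge t\notin K_S$. The same holds over $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two lines share at most one point. Hence, for each line $m$, the coordinate
projection to $\bigwedge^2\Q^m$ takes $K_S$ into $\bigwedge^2T_m$.

Part \eqref{l1}. One direction is clear. If $e,f,g$ are not collinear and
$m$ is the line through $e,f$, the projection of our element is
$e\wedge f\notin\bigwedge^2T_m$.

Part \eqref{l2}. Choose $e\in\ell$ with $t_e\neq0$ and $h\notin\ell$ with
$a_h\ne0$, and let $m$ be the line through $e,h$. The projection of
$a\wedge t$ is $t_e\,(a|_m)\wedge e$, which is non-zero. It does not lie in
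$\bigwedge^2T_m$, because $e\notin T_m$.
\end{proof}

\subsection{Realizations}\label{ss:cone}

A \emph{realization} of $S$ is an injection of its points into $\C\PP^2$
under which three points become collinear if and only if they are collinear
in $S$.

Suppose that in a partial linear space $L$ the relation ``equal or
parallel'' is transitive. Add a new element $\infty$, and a new block
$C\cup\{\infty\}$ for each equivalence class $C$. The result is a linear
space $S$, and every linear space with at least two points arises in this
way. The map $e\mapsto e-\infty$ identifies $(\Q^E,K_L)$ with $(V_S,K_S)$.
By projective duality, $L$ has the form $L(\A)$ if and only if $S$ has a
realization; the element $\infty$ becomes the line at infinity.

A \emph{chain} is a sequence of long lines in which consecutive members
meet. Two points lie in the same \emph{component} of $S$ if they are equal
or are joined by a chain.

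\begin{lemma}\label{lem:comp}
If each component of $S$ has a realization, then so does $S$.
\end{lemma}

\begin{proof}
Move the realizations of the components by independent general projective
transformations. A triple which is not contained in one component has a
point whose component contains neither of the other two. That point is
moved off the line through the other two.
\end{proof}

\section{Logarithmic forms and pencils}\label{sec:hodge}

From now on, $M$ is a smooth, connected quasi-projective variety. In this
section we attach a differential form to each class in $H^1(M)$, and
compare the vanishing of wedge products with that of cup products.

\subsection{Hodge theory}

Fix a smooth compactification of $M$ with normal crossing boundary. We use
the following facts; see \cite{D} and \cite[Chapters 3--5]{PSt} for the
first two.

\begin{enumerate}
\item[(H1)] Global logarithmic $k$-forms are closed, and their classes
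identify the space of such forms with $F^kH^k(M,\C)$.
\item[(H2)] The Deligne splitting $H^k(M,\C)=\bigoplus I^{p,q}$ is
compatible with cup products and with mixed Hodge substructures. In degree
$1$,
\[
H^1(M,\C)=I^{1,0}\oplus I^{1,1}\oplus I^{0,1},\qquad
F^1=I^{1,0}\oplus I^{1,1},
\]
where $I^{0,1}=\overline{I^{1,0}}$ and $I^{1,1}=F^1\cap\overline{F^1}$.
\item[(H3)] (Bauer \cite{B}.) Let $\omega_1,\dots,\omega_r$, with $r\ge2$,
be linearly independent global logarithmic $1$-forms whose pairwise wedge
products vanish. Then there is a dominant regular map $f\colon M\to C$ to a
smooth curve such that each $\omega_i$ is the pullback of a logarithmic
form on $C$.
\end{enumerate}

For $a\in H^1(M,\C)$, let $\omega(a)$ be the logarithmic form with class
$a^{1,0}+a^{1,1}$. If $a$ is real, then $a^{1,1}$ is real and
\begin{equation}\label{eq:real}
a=a^{1,0}+a^{1,1}+\overline{a^{1,0}} .
\end{equation}
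Thus $\omega$ is injective on $H^1(M,\RR)$. The component of $a\cup b$ in
$\bigoplus_qI^{2,q}$ is the class of $\omega(a)\wedge\omega(b)$. By (H1),
\begin{equation}\label{eq:wedge}
a\cup b=0\quad\Longrightarrow\quad\omega(a)\wedge\omega(b)=0 .
\end{equation}
The converse fails, already on an elliptic curve. The next lemma describes
the failure.

\begin{lemma}\label{lem:pencil}
Let $W\subset H^1(M,\Q)$ have dimension at least $2$, and suppose that
$\omega(a)\wedge\omega(b)=0$ for all $a,b\in W$. Then $W$ lies in a mixed
Hodge substructure $P\subset H^1(M,\Q)$ of one of two kinds:
\begin{enumerate}
\item[(i)] the cup product vanishes on $P$;
\item[(ii)] $P$ is pure of weight $1$, and the cup product on $P$ has
one-dimensional image and is non-degenerate.
\end{enumerate}
If $\omega(W)$ spans a complex line, then $W$ itself is a Hodge
substructure of weight $1$ and dimension $2$.
\end{lemma}

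\begin{proof}
Suppose that the complex span of $\omega(W)$ has dimension at least $2$.
Apply (H3) to a basis of this span, and put $P=f^*H^1(C,\Q)$. For $a\in W$,
the space $P\otimes\C$ contains the class of $\omega(a)$, hence its
components and their conjugates. So $a\in P$, by \eqref{eq:real}. If $f^*$
vanishes on $H^2(C,\Q)$, we are in case (i). Otherwise $C$ is compact, and
we are in case (ii).

Now suppose that the span is a complex line. As $\omega$ is injective on
real classes, $\dim W=2$, and $\omega$ maps $W\otimes\RR$ onto this line.
Given $a\in W\otimes\RR$, choose $b\in W\otimes\RR$ with
$\omega(b)=i\,\omega(a)$. Then $b^{1,1}=i\,a^{1,1}$. Both $a^{1,1}$ and
$b^{1,1}$ are real, so both vanish. Hence $W\otimes\C$ is the sum of a line
in $I^{1,0}$ and its conjugate, and we may take $P=W$.
\end{proof}

A Hodge structure of weight $1$ has even dimension. In particular, one of
dimension $2$ is simple. We shall use this twice.

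\begin{lemma}\label{lem:dir}
Let $S$ be a linear space. Suppose that $V_S$ is embedded in $H^1(M,\Q)$ so
that the kernel of the cup product on $\bigwedge^2V_S$ is $K_S$. Let $\ell$
be a long line, let $0\ne t\in T_\ell$, and let $a\in V_S$. Then
$\omega(a)\wedge\omega(t)=0$ if and only if $a\in T_\ell$.
\end{lemma}

\begin{proof}
If $a\in T_\ell$, use \eqref{eq:wedge}. Conversely, suppose that the wedge
product vanishes. Since $\omega(t)\ne0$, Lemma~\ref{lem:pencil} applies to
$T_\ell+\Q a$, and shows that $\dim (a\cup T_\ell)\le1$. If
$a\notin T_\ell$, this dimension equals $\dim T_\ell\ge2$, by
Lemma~\ref{lem:local}\eqref{l2}.
\end{proof}

\section{The realizability obstruction}\label{sec:real}

We now prove Theorem~\ref{thmA}. The realization will consist of values of
the forms $\omega(a)$ at a general point. Unwanted collinear triples may
occur, but we show that they never occur within one component.

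\begin{proof}[Proof of Theorem~\ref{thmA}]
The implication \eqref{a3} $\Rightarrow$ \eqref{a1} is Kohno's theorem
\cite{K} that the Malcev Lie algebra of an arrangement group is its
completed holonomy Lie algebra. The implication \eqref{a1} $\Rightarrow$
\eqref{a2} holds because the kernel of the bracket
$\bigwedge^2H_1(G,\Q)\to\operatorname{gr}^2(G)\otimes\Q$ is the annihilator
of $\ker(\cup_G)$; see \cite{S} and \cite[\S2]{DPS}.

Assume \eqref{a2}. Write $G=\pi_1(M)$, and identify $H^1(M,\Q)$ with $\Q^E$
so that the kernel of the cup product is $K_L$.

\smallskip
\emph{Step 1: parallelism is transitive.}
Let $e\ne g$ both be parallel to $f$. By \eqref{eq:wedge}, the forms
$\omega(e)$ and $\omega(g)$ have zero wedge product with the non-zero form
$\omega(f)$. Lemma~\ref{lem:pencil} therefore gives a subspace $P$
containing $e,f,g$. As $\dim P\ge3$, Lemma~\ref{lem:rank2} excludes case
(ii). So $e\cup g=0$, which means that $e$ and $g$ are parallel.

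By \S\ref{ss:cone}, we may replace $L$ by a linear space $S$, with
$H^1(M,\Q)=V_S$ and kernel $K_S$. We must realize $S$.

\smallskip
\emph{Step 2: if $\ell$ is long, $T_\ell$ is a mixed Hodge substructure.}
By \eqref{eq:wedge} and Lemma~\ref{lem:pencil}, $T_\ell$ lies in a
substructure $P$ on which the image of the cup product has dimension at
most $1$. Lemma~\ref{lem:local}\eqref{l2} forces $P=T_\ell$.

\smallskip
\emph{Step 3: if $e,f,g$ are non-collinear points in one component, then
$\omega(e-g)\wedge\omega(f-g)\ne0$.}
Suppose that this form vanishes. Let $W$ be the plane spanned by the
differences of $e,f,g$. The cup product is non-zero on $W$, by
Lemma~\ref{lem:local}\eqref{l1}. So we are in case (ii) of
Lemma~\ref{lem:pencil}, and $P=W$, by Lemma~\ref{lem:rank2}. Thus $W$ is a
simple Hodge substructure.

Choose a shortest chain $\ell_1,\dots,\ell_s$ joining two of the three
points, say $e\in\ell_1$ and $f\in\ell_s$. The point $g$ lies on none of
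these lines. For $s=1$, this is because the triple is not collinear. For
$s>1$, the relation $g\in\ell_i$ would give a shorter chain, namely
$\ell_1,\dots,\ell_i$ if $i<s$, and $\ell_s$ alone if $i=s$.

By Step 2, $T=\sum_iT_{\ell_i}$ is a mixed Hodge substructure. It contains
$e-f$, so it meets $W$ non-trivially. As $W$ is simple, $W\subset T$. But
the coordinate $x_g$ vanishes on $T$ and not on $W$, a contradiction.

\smallskip
\emph{Step 4: the realization.}
Fix a point $o$ in a component of $S$. For $e$ in this component and
$x\in M$, put
\[
z_e(x)=\omega(e-o)_x\in T_x^*M .
\]
For general $x$ these points are distinct. By \eqref{eq:wedge} and Step 3,
three of them lie on an affine line exactly when they are collinear in $S$.
A general linear map $T_x^*M\to\C^2$ preserves both properties. Each
component thus has a realization, and Lemma~\ref{lem:comp} completes the
proof.
\end{proof}

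\begin{example}
A graph has the form $L(\A)$ exactly when it is complete multipartite: take
families of parallel lines, otherwise in general position. This is the
criterion for right-angled Artin groups found in \cite{DPS}.
\end{example}

\begin{corollary}\label{cor:matroid}
Let $X$ be a connected finite complex whose rational cohomology ring is the
Orlik--Solomon algebra of a simple matroid of rank at least $3$. If the
truncation of the matroid to rank $3$ is not realizable over $\C$, then
$\pi_1(X)$ is not quasi-projective.
\end{corollary}

\begin{proof}
The cup products on $H^1(X,\Q)$ and $H^1(\pi_1(X),\Q)$ have the same
kernel. Apply Theorem~\ref{thmA} to the flats of rank $2$.
\end{proof}

The Salvetti complex of an oriented matroid has such a cohomology ring
\cite{BZ}. For example, the Salvetti group of a non-Pappus arrangement of
pseudolines is not the fundamental group of any smooth quasi-projective
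variety.

\section{Regular maps to arrangement complements}\label{sec:maps}

In the previous section we used the forms $\omega(a)$ at a single point. We
now let the point vary, and use the fact that the forms are closed.

A \emph{triangle} in a linear space is a triple of non-collinear points,
each two of which lie on a long line. These three lines are its
\emph{sides}. A \emph{weak realization} is a family $(v_e)$ of pairwise
independent vectors in a complex vector space, such that each long line
spans a plane, and distinct long lines span distinct planes.

\begin{definition}\label{def:rigid}
An arrangement with linear space $S$ is \emph{rigid} if the following hold.
\begin{enumerate}
\item[(R1)] There is a triangle in $S$, and each point lies on a long line.
Any two long lines are connected by a sequence in which consecutive members
are sides of a common triangle.
\item[(R2)] There are finitely many weak realizations, called
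\emph{models}, such that every weak realization becomes, after rescaling
its vectors, the image of a model under a linear map.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Identify $V$ with $V_S$ so that the kernel of the cup product is $K_S$. Fix
a point $o$ of $S$, and put
\[
v_e(x)=\big(1,\ \omega(e-o)_x\big)\in\C\oplus T^*_xM .
\]
By Lemma~\ref{lem:dir}, these vectors form a weak realization for all $x$
in a dense Zariski open set.

\smallskip
\emph{Step 1: a rational map.}
As $M$ is irreducible, a single model $(l_e)$ serves for a Zariski dense
set of points $x$. We regard the $l_e$ as linear forms which span the dual
of a vector space $N$. They define an arrangement $\A'$ in $\PP(N)$, with
complement $U'$. For each of these $x$, there are non-zero scalars
$u_e(x)$, with $u_o(x)=1$, and a linear map which sends $l_e$ to
$u_e(x)v_e(x)$ for all $e$. Taking first coordinates, we see that the
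numbers $u_e(x)$ satisfy every linear relation satisfied by the $l_e$.

Let $e,f,g$ be distinct points on a long line. Then
$\alpha l_e+\beta l_f+\gamma l_g=0$, with $\alpha\beta\gamma\ne0$. This
gives
\begin{equation}\label{eq:rel}
\alpha u_e+\beta u_f+\gamma u_g=0,\qquad
\alpha u_e\,\omega(e-g)+\beta u_f\,\omega(f-g)=0 .
\end{equation}
The forms $\omega(e-g)$ and $\omega(f-g)$ are proportional over the
function field of $M$. So the second equation expresses $u_e/u_f$ as a
rational function of $x$. By (R1), $S$ has only one component. Hence each
$u_e$ agrees with a non-zero rational function on a Zariski dense set, and
the relations above hold identically for these functions. They define a
rational map $p\colon M\dashrightarrow U'$ with $p^*(l_e/l_f)=u_e/u_f$.

\smallskip
\emph{Step 2: there is a constant $\lambda$ such that, for all $e,f$,}
\begin{equation}\label{eq:lambda}
d\log(u_e/u_f)=\lambda\,\omega(e-f).
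\end{equation}
Let $e,f,g$ lie on a long line $\ell$, as above. Divide the second equation
in \eqref{eq:rel} by $u_f$ and differentiate. Since the forms $\omega(a)$
are closed, we obtain $d(u_e/u_f)\wedge\omega(e-g)=0$. Thus
$d\log(u_e/u_f)$ is a multiple of $\omega(e-f)$ by a rational function.
Dividing the first equation by $u_g$ and differentiating gives
\[
\alpha u_e\,d\log(u_e/u_g)+\beta u_f\,d\log(u_f/u_g)=0 .
\]
Comparison with \eqref{eq:rel} shows that the multiplier is the same for
the pairs $(e,g)$ and $(f,g)$. It therefore depends only on $\ell$, and we
call it $\lambda_\ell$.

Next, let $e,f,g$ be a triangle, with sides $\ell_1\ni e,f$,\,
$\ell_2\ni f,g$ and $\ell_3\ni g,e$. Adding the three logarithmic
differentials, we find
\[
(\lambda_{\ell_1}-\lambda_{\ell_3})\,\omega(e-f)+
(\lambda_{\ell_2}-\lambda_{\ell_3})\,\omega(f-g)=0 .
\]
By Lemma~\ref{lem:dir}, the two forms here are independent at a general
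point. So the three multipliers agree. By (R1), equation \eqref{eq:lambda}
holds for all pairs, with a single rational function $\lambda$.
Differentiating it gives $d\lambda\wedge\omega(a)=0$ for all $a\in V_S$.
Using the same two independent forms, we conclude that $d\lambda=0$.

\smallskip
\emph{Step 3: $\lambda\ne0$.}
Otherwise all the $u_e$ are constant. By \eqref{eq:rel}, $\omega(T_\ell)$
then spans a complex line, for each long line $\ell$. By
Lemma~\ref{lem:pencil}, each such $T_\ell$ is a simple Hodge substructure.
For a triangle as above, $T_{\ell_1}+T_{\ell_2}$ contains $e-g$, and hence
all of $T_{\ell_3}$. This is impossible, since a third point of $\ell_3$
lies on neither $\ell_1$ nor $\ell_2$.

\smallskip
\emph{Step 4: conclusion.}
By \eqref{eq:lambda}, $d\log(u_e/u_f)$ is regular on $M$, so $u_e/u_f$ has
no zeros or poles there. Hence $p$ is a regular map $M\to U'$. Its image
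has dimension at least $2$, since two of the pulled back forms are
independent at a general point.

The class of $\frac1{2\pi i}\,d\log(u_e/u_f)$ is rational and lies in
$F^1$, so it lies in $I^{1,1}$. By \eqref{eq:lambda} and Step 3,
$(e-f)^{1,0}=0$. By \eqref{eq:real}, the class $e-f$ is then represented by
$\omega(e-f)=\lambda^{-1}p^*d\log(l_e/l_f)$. It follows that
$V\otimes\C=p^*H^1(U',\C)$, and so $V=p^*H^1(U',\Q)$.

Finally, suppose that $l_e,l_f,l_g$ are linearly dependent. Then
$d\log(l_e/l_g)\wedge d\log(l_f/l_g)=0$, so $(e-g)\cup(f-g)=0$, and $e,f,g$
are collinear in $S$. The linear space of $\A'$ is therefore $S$.
\end{proof}

\begin{example}\label{ex:braid}
The braid arrangement $\{y_i=y_j\}_{1\le i<j\le n}$ is rigid for $n\ge4$.
Its long lines are the triples $\{ij,ik,jk\}$. The points $ij,ik,im$ form a
triangle, and (R1) follows.

Given a weak realization, put $a_i=v_{in}$ for $i<n$, and $a_n=0$. After
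rescaling, $v_{1i}=a_1-a_i$. For $1<i<j<n$, the vector $v_{ij}$ lies in the
two distinct planes $\langle a_i,a_j\rangle$ and
$\langle a_1-a_i,a_1-a_j\rangle$, so it is proportional to $a_i-a_j$. Thus
(R2) holds with the single model $(y_i-y_j)$, and the target in
Theorem~\ref{thmB} is $\mathcal M_{0,n+1}$.
\end{example}

\begin{corollary}\label{cor:plane}
Let $\A$ be a line arrangement in $\C\PP^2$, with complement $U$, which
satisfies {\rm(R1)}. Assume that, up to rescaling and linear isomorphism,
it has only finitely many weak realizations in $\C^3$. For a smooth,
connected quasi-projective variety $M$, the following are equivalent.
\begin{enumerate}
\item The cup product on some subspace of $H^1(M,\Q)$ is equivalent to
$\cup_U$.
\item There is a dominant regular map $M\to U'$, where $U'$ is the
complement of a line arrangement with the same lattice as $\A$.
\item For some such $U'$, there is a homomorphism $\pi_1(M)\to\pi_1(U')$,
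with image of finite index, which induces injections on rational cohomology
in degrees $1$ and $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
We first show that every weak realization $(v_e)$ spans a space of
dimension $3$. Its images under general linear maps $\pi,\pi'$ from its
span to $\C^3$ are weak realizations. Suppose that $\pi'v_e=c_e\,A\pi v_e$,
with $A$ invertible. The linear relation among three collinear points is
unique up to a scalar, so $c_e$ is constant on each long line. By (R1), it
is constant, and $\ker\pi=\ker\pi'$. If the span had dimension greater than
$3$, infinitely many kernels would occur, contrary to the hypothesis. Hence
$\A$ is rigid, with models in $\C^3$, and Theorem~\ref{thmB} gives
(1) $\Rightarrow$ (2).

Assume (2). The image of $\pi_1(M)$ has finite index, as for any dominant
map of smooth varieties \cite[Lemma 1.5]{N}. The cohomology of $U'$ is
represented by logarithmic forms \cite{OT}. Non-zero such forms pull back
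to non-zero logarithmic forms, and so $H^*(U')$ injects into $H^*(M)$, by
(H1). As $H^i(\pi_1(U'))$ injects into $H^i(U')$ for $i\le2$, we obtain
(3). Finally, (3) gives (1), by taking the image of $H^1(\pi_1(U'),\Q)$.
\end{proof}

\section{Subdirect products of free groups}\label{sec:groups}

In this section we prove Theorem~\ref{thmC}. We consider linear spaces
whose long lines all have three points. A \emph{cycle} of length $s\ge2$
consists of distinct points $e_1,\dots,e_s$ and distinct long lines
$\ell_1,\dots,\ell_s$, with $e_i,e_{i+1}\in\ell_i$, indices being taken
modulo $s$.

\begin{lemma}\label{lem:count}
For each $r\ge3$, there is such a linear space which has a single
component, no cycle of length at most $r$, at most $24$ long lines through
each point, and no realization.
\end{lemma}

\begin{proof}
Let $n$ be large. Choose $4n$ triples in a set of $n$ points, one after
another. At each stage, use only points lying on fewer than $24$ earlier
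triples; there are at least $n/2$ of them. Require also that no two points
of the new triple be joined by a chain of at most $r$ earlier triples. Each
point excludes a number of others bounded in terms of $r$, so there are at
least $n^3/100$ choices at each stage. The resulting families have no cycle
of length at most $r$. Each is the family of long lines of a linear space,
and their number is at least
\[
\frac{(n^3/100)^{4n}}{(4n)!}\ \ge\ \Big(\frac{n^2}{400}\Big)^{4n} .
\]

By \cite{RBG}, $m$ polynomials of degree at most $\delta$ in $v$ variables
over a field have at most $\binom{m\delta+v}{v}$ patterns of vanishing.
Collinearity among $n$ points of $\C^2$ is expressed by $\binom n3$
quadratic polynomials in $2n$ variables. So at most $n^{6n}$ of our linear
spaces have a realization. For large $n$, one of them has none. By
Lemma~\ref{lem:comp}, one of its components has none.
\end{proof}

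\subsection{The groups}

Let $S$ be as in Lemma~\ref{lem:count}, with point set $E$. For each long
line $\ell=\{e,f,g\}$, let
\[
F_\ell=\langle y_e^\ell,y_f^\ell,y_g^\ell\mid
y_e^\ell y_f^\ell y_g^\ell\rangle .
\]
This is a free group of rank $2$, with abelianization
$H_\ell=\Z^\ell/\Z(1,1,1)$. Since $S$ has one component, restriction of
coordinates embeds $H=\Z^E/\Z(1,\dots,1)$ in $\bigoplus_\ell H_\ell$. Let
$G_S$ be the preimage of $H$ in $\prod_\ell F_\ell$.

\begin{prop}\label{prop:group}
The group $G=G_S$ is finitely presented and $1$-formal. Moreover,
$H^1(G,\Q)=V_S$, the kernel of $\cup_G$ is $K_S$, and $\V_1(G)$ is the
union of the two-dimensional subtori $\Hom(H_\ell,\C^*)$.
\end{prop}

\begin{proof}
Two lines share at most one point, so $H$ maps onto $H_\ell\oplus H_m$ for
$\ell\ne m$. Thus $G$ maps onto each $F_\ell\times F_m$. A subgroup of a
finite product of finitely presented groups which maps onto every pair of
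factors is finitely presented \cite[Theorem A]{BHMS}.

Let $\gamma_e\in G$ have component $y_e^\ell$ when $e\in\ell$, and $1$
otherwise. For distinct $e,f\in\ell$, the commutator of $\gamma_e$ and
$\gamma_f$ lies in the factor $F_\ell$, and normally generates $F_\ell'$.
Hence $G'=\prod F_\ell'$ and $G/G'=H$. By induction, the lower central
series satisfies $\Gamma_qG=\prod\Gamma_qF_\ell$ for $q\ge2$. The Malcev
Lie algebra of $G$ is therefore the preimage of $H\otimes\Q$ in that of
$\prod F_\ell$. It is the completion of the graded Lie algebra
\[
\mathfrak g=(H\otimes\Q)\oplus\bigoplus_\ell\bL^{\ge2}(H_\ell\otimes\Q).
\]

Let $\h$ be the quadratic Lie algebra on $H\otimes\Q=V_S^*$ whose relations
form the annihilator of $K_S$. These relations say that $x_e$ commutes with
$\sum_{f\in m}x_f$, for each line $m$ through $e$. They hold in
$\mathfrak g$, so $\h$ maps onto $\mathfrak g$.

For a long line $\ell$, let $\mathfrak a_\ell\subset\h$ be the derived
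algebra of the subalgebra generated by the three elements $x_e$, with
$e\in\ell$. The sum of these elements commutes with each of them, so any
two of them give the same derived algebra. If $h\notin\ell$, then $h$ lies
on a long line with at most one point of $\ell$, because there is no cycle
of length $3$. Thus $x_h$ commutes with two of the three generators, and
hence with $\mathfrak a_\ell$. It follows that $\mathfrak a_\ell$ is an
ideal, and that $\h'=\sum_\ell\mathfrak a_\ell$. Each $\mathfrak a_\ell$ is
a graded quotient of $\bL^{\ge2}(\Q^2)$. Comparing dimensions in each
degree, we find that $\h\to\mathfrak g$ is an isomorphism. By the
characterization of $1$-formality through quadratic presentations
\cite[\S2]{DPS}, $G$ is $1$-formal, and $\ker(\cup_G)=K_S$.

Finally, the Alexander invariant of $G$ is
$G'/G''=\bigoplus F_\ell'/F_\ell''\cong\bigoplus\Z H_\ell$. Away from $1$,
its support is $\V_1(G)$; see \cite[\S4]{DPS}.
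\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take $S$ as in Lemma~\ref{lem:count}, with $r=72^2k$, and let $G=G_S$.

Part \eqref{c1}. By Proposition~\ref{prop:group}, the components of
$\V_1(G)$ are subtori, with tangent spaces $T_\ell\otimes\C$. These are
isotropic planes which meet pairwise in $0$. By the tangent cone theorem
\cite[Theorem A]{DPS}, they are the components of $\R_1(G)$. By
Lemma~\ref{lem:local}\eqref{l2}, $\R_2(G)=\{0\}$. Finally, $G$ maps onto
the free group $F_\ell$. These statements give the five conclusions of
\cite[Theorem B]{DPS}.

Part \eqref{c2}. Let $W\subset V_S$ have dimension at most $k$. Each
element of $K_S$ has a unique expression $\sum\xi_\ell$, with
$\xi_\ell\in\bigwedge^2T_\ell$. Let $\Sigma$ be the set of lines $\ell$
such that $\xi_\ell\neq0$ for some element of $K_S\cap\bigwedge^2W$. For a
general element $\xi$ of this space, $\xi_\ell\ne0$ for all
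$\ell\in\Sigma$. As a skew matrix indexed by $E$, $\xi$ has rank at most
$k$. For $e\ne f$, its $(e,f)$ entry is non-zero exactly when $e,f$ lie on
a line of $\Sigma$.

A long line meets at most $72$ long lines, itself included. If
$|\Sigma|\ge72^2k$, we could choose $k$ lines of $\Sigma$ such that no long
line meets two of them. Taking two points on each would give a non-singular
block diagonal submatrix of size $2k$. Hence $|\Sigma|<r$, and $\Sigma$
contains no cycle.

The lines of $\Sigma$ can thus be ordered so that each meets the union of
its predecessors in at most one point. So the planes $T_\ell$, for
$\ell\in\Sigma$, are linearly independent, and $\xi$ is non-degenerate on
their sum. As $\xi\in\bigwedge^2W$, this sum lies in $W$. Therefore
\[
K_S\cap\bigwedge\nolimits^2W=
\bigoplus_{\ell\in\Sigma}\bigwedge\nolimits^2T_\ell .
\]
This is the kernel of the cup product of
$(F_2)^{s}\times\Z^{\dim W-2s}$, where $s=|\Sigma|$ and $F_2$ is the free
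group of rank $2$.

Part \eqref{c3}. Since $S$ has no realization, this follows from
\S\ref{ss:cone} and Theorem~\ref{thmA}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D.~Arapura, \emph{Geometry of cohomology support loci for local
systems. I}, J. Algebraic Geom. \textbf{6} (1997), 563--597.

\bibitem{B} I.~Bauer, \emph{Irrational pencils on non-compact algebraic
manifolds}, Internat. J. Math. \textbf{8} (1997), 441--450.

\bibitem{BZ} A.~Bj\"orner, G.~Ziegler, \emph{Combinatorial stratification
of complex arrangements}, J. Amer. Math. Soc. \textbf{5} (1992), 105--149.

\bibitem{BT} F.~Bogomolov, Y.~Tschinkel, \emph{Milnor $K_2$ and field
homomorphisms}, Surveys in Differential Geometry \textbf{13}, Int. Press,
2009, 223--244.

\bibitem{Bol} G.~Bol, \emph{\"Uber ein bemerkenswertes F\"unfgewebe in der
Ebene}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1936), 387--393.

\bibitem{BHMS} M.~Bridson, J.~Howie, C.~Miller III, H.~Short, \emph{On the
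finite presentation of subdirect products and the nature of residually free
groups}, Amer. J. Math. \textbf{135} (2013), 891--933.

\bibitem{Cat} F.~Catanese, \emph{Moduli and classification of irregular
Kaehler manifolds (and algebraic varieties) with Albanese general type
fibrations}, Invent. Math. \textbf{104} (1991), 263--289.

\bibitem{CFR} D.~Cohen, M.~Falk, R.~Randell, \emph{Discriminantal bundles,
arrangement groups, and subdirect products of free groups}, Eur. J. Math.
\textbf{6} (2020), 751--789.

\bibitem{D} P.~Deligne, \emph{Th\'eorie de Hodge. II}, Publ. Math. IH\'ES
\textbf{40} (1971), 5--57.

\bibitem{DF} E.~Delucchi, M.~Falk, \emph{An equivariant discrete model for
complexified arrangement complements}, arXiv:1305.0134.

\bibitem{DPS} A.~Dimca, \c{S}.~Papadima, A.~Suciu, \emph{Formality,
Alexander invariants, and a question of Serre}, arXiv:math/0512480.

\bibitem{I} A.~Ingleton, \emph{Representation of matroids}, Combinatorial
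Mathematics and its Applications, Academic Press, 1971, 149--167.

\bibitem{KM} M.~Kapovich, J.~Millson, \emph{On representation varieties of
Artin groups, projective arrangements and the fundamental groups of smooth
complex algebraic varieties}, Publ. Math. IH\'ES \textbf{88} (1998), 5--95.

\bibitem{K} T.~Kohno, \emph{On the holonomy Lie algebra and the nilpotent
completion of the fundamental group of the complement of hypersurfaces},
Nagoya Math. J. \textbf{92} (1983), 21--37.

\bibitem{M} J.~Morgan, \emph{The algebraic topology of smooth algebraic
varieties}, Publ. Math. IH\'ES \textbf{48} (1978), 137--204.

\bibitem{N} M.~Nori, \emph{Zariski's conjecture and related problems}, Ann.
Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 305--344.

\bibitem{OT} P.~Orlik, H.~Terao, \emph{Arrangements of hyperplanes},
Springer, 1992.

\bibitem{PS} \c{S}.~Papadima, A.~Suciu, \emph{When does the associated
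graded Lie algebra of an arrangement group decompose?}, Comment. Math.
Helv. \textbf{81} (2006), 859--875.

\bibitem{P} J.~V.~Pereira, \emph{Resonance webs of hyperplane
arrangements}, Adv. Stud. Pure Math. \textbf{62} (2012), 261--291.

\bibitem{PSt} C.~Peters, J.~Steenbrink, \emph{Mixed Hodge structures},
Springer, 2008.

\bibitem{RBG} L.~R\'onyai, L.~Babai, M.~Ganapathy, \emph{On the number of
zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc.
\textbf{14} (2001), 717--735.

\bibitem{Su} A.~Suciu, \emph{Resonance varieties and Lie algebras of
matroids and hyperplane arrangements}, arXiv:2509.24060.

\bibitem{S} D.~Sullivan, \emph{Infinitesimal computations in topology},
Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
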